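\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\ed}{\op{ed}}
\newcommand{\GL}{\op{GL}}
\newcommand{\Gal}{\op{Gal}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\trdeg}{\op{trdeg}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kb}{\bar{k}}

\usepackage{hyperref}

\begin{document}
\title[Essential $p$-dimension via Hilbert polynomials]
{Essential $p$-dimension of extensions of $p$-groups by tori
via Hilbert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G15, 11E72, 14L30}
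\keywords{Essential dimension, algebraic torus, twisted finite group,
Hilbert polynomial, valuation}

\begin{abstract}
We give an elementary proof of the bounds of L\"otscher, MacDonald, Meyer
and Reichstein on the essential $p$-dimension of an extension of a finite
$p$-group by a torus. A valuation and a congruence for Hilbert polynomials
take the place of the theorems of Karpenko and Merkurjev.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect.intro}

Fix a prime $p$ and a field $k$ whose characteristic is not $p$. We assume
throughout that $k$ is \emph{$p$-special}: the degree of each finite
extension of $k$ is a power of $p$. We are concerned with algebraic
$k$-groups $G$ given by an extension
\begin{equation} \label{e.basic}
1 \to T \to G \to F \to 1
\end{equation}
of a finite $p$-group $F$ by a torus $T$. The group $F$ need not be constant,
and neither the torus nor the extension need be split. Such a group $G$ is
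smooth and affine. Its \emph{essential $p$-dimension} $\ed(G;p)$ is the least
$n$ such that every $G$-torsor over a field $K \supset k$ descends, after a
finite extension of $K$ of degree prime to $p$, to a subfield of
transcendence degree at most $n$ over $k$.

Representations are finite-dimensional and defined over $k$ unless we say
otherwise. A representation is \emph{$p$-faithful} if its kernel $N$ is a
finite group scheme of order prime to $p$. It is \emph{$p$-generically free}
if, in addition, $G/N$ acts with trivial scheme-theoretic stabilizers on a
dense invariant open subset. Our purpose is to give a simpler proof of the
following theorem of R.~L\"otscher, M.~MacDonald, A.~Meyer and
Z.~Reichstein \cite[Theorem 1.1]{LMMR2}.

\begin{thm} \label{thm.main}
For $k$ and $G$ as above,
\[
\min \dim \rho - \dim G \le \ed(G;p) \le \min \dim \mu - \dim G \, ,
\]
where $\rho$ runs over the $p$-faithful representations of $G$ and $\mu$ over
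the $p$-generically free ones.
\end{thm}

The difficulty lies in the lower bound. For constant finite $G$ it is the
theorem of N.~Karpenko and A.~Merkurjev \cite{KM}. In \cite{LMMR2} it is
deduced from \cite[Theorem 3.1]{LMMR1}, which rests on three substantial
results:
\begin{enumerate}
\item[(i)] the comparison of $\ed(G;p)$ with the essential and canonical
dimensions of a gerbe, see \cite{BRV}, \cite[Theorem 3.1]{KM} and \cite{Me};
\item[(ii)] the incompressibility of certain products of Severi--Brauer
varieties \cite[Theorem 2.1]{KM}, derived from Quillen's computation of their
$K$-theory;
\item[(iii)] the formula for the index of a generic Brauer class
\cite[Theorem 4.4]{KM}, proved by equivariant $K$-theory.
\end{enumerate}
Parts of this route have been simplified before. For finite constant groups,
L\"otscher \cite{Lo}, extending work of Florence \cite{Fl}, replaced the
stacks in (i) by the multihomogeneous covariants of \cite{KLS}. Karpenko
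obtained (ii) by means of Chow groups and motives; see \cite{Ka1} and
\cite[Section 4a]{Ka2}. We know of no earlier proof that dispenses with (ii)
and (iii), and the recent papers \cite{GOY, Ha, Ya} continue to rely on the
results of \cite{KM}.

The proof given here uses none of (i)--(iii). It involves no stacks, Brauer
groups, $K$-theory or motives. The point is that the values of the Hilbert
function of a $G$-invariant subvariety are dimensions of representations of
$G$. The divisibility of these dimensions forces a congruence between the
leading coefficients of the Hilbert polynomial.

A small example shows the mechanism. Take $k = \mathbb{C}$ and $p = 2$, and
let the quaternion group $G$ of order $8$ act on $\PP^1$ through its
irreducible $2$-dimensional representation $V$. An invariant curve
$Z \subset \PP^1 \times \PP^1$ has Hilbert polynomial
$\delta a + \delta' b + c$, where $\delta$ and $\delta'$ are the degrees of
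its two projections. If $a+b$ is odd, the forms of bidegree $(a,b)$ on $Z$
make up a sum of copies of $V$, so $\delta a + \delta' b + c$ is even.
Replacing $(a,b)$ by $(a-1,b+1)$, we find $\delta \equiv \delta' \pmod 2$.
Thus an invariant correspondence of odd degree cannot compress $\PP^1$ to a
point.

The new ingredient is the general form of this congruence,
Lemmas~\ref{lem.one} and~\ref{lem.many}. The surrounding strategy is
inherited. The use of a central $p$-torsion subgroup and of a minimal basis of
its characters comes from \cite{KM} and \cite{LMMR1, LMMR2}. Our
Proposition~\ref{prop.large} is an equivariant counterpart of (ii), and the
Hilbert polynomial plays the part that a class in $K_0$ plays in \cite{KM}.
The valuation in Section~\ref{sect.valuation} is a form of the
multihomogenization of \cite{KLS, Lo}, adapted to extensions of degree prime
to $p$. Proposition~\ref{prop.isogeny} and Lemmas~\ref{lem.faithful}
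and~\ref{lem.irreducible} are results of \cite{LMMR2}, which we prove in
full: the first by a condensed version of the original argument, the other two
by shorter arguments. In particular, we do not need to approximate $G$ by
finite subgroups. What we quote without proof is standard material on
quotients, Galois cohomology, Hilbert polynomials and discrete valuations,
stated where it is used.

The paper is organized as follows. Section~\ref{sect.special} records a fixed
point principle, and Section~\ref{sect.isogeny} treats isogenies and the upper
bound. In Section~\ref{sect.overview} the lower bound is reduced to three
propositions, which are proved in Sections~\ref{sect.reps},
\ref{sect.hilbert} and~\ref{sect.valuation}.

\section{Fixed points over a \texorpdfstring{$p$}{p}-special field}
\label{sect.special}

A $p$-special field of characteristic $\ne p$ is infinite and perfect, and its
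absolute Galois group is a pro-$p$ group. It contains a primitive $p$th root
of unity, since such a root has degree less than $p$.

Let $\kb$ be an algebraic closure of $k$. We combine the geometric and the
Galois symmetries into one abstract group
\[ \cG = G(\kb) \rtimes \Gal(\kb/k) \, . \]
If $U$ is a representation of $G$, then $\cG$ acts semilinearly on
$U \otimes_k \kb$. By Galois descent and the smoothness of $G$, the
$\cG$-stable $\kb$-subspaces are exactly those that come from
subrepresentations of $U$.

\begin{lem} \label{lem.orbits}
If $\cG$ acts on a finite set, then the size of each orbit is a power of $p$.
\end{lem}

\begin{proof}
We show that a finite quotient of $\cG$ is a $p$-group. The image of $T(\kb)$
in it is finite and divisible, hence trivial. So the image of the normal
subgroup $G(\kb)$ is a $p$-group. For a prime $q \ne p$, the $q$th power map
is surjective on the pro-$p$ group $\Gal(\kb/k)$, and therefore bijective on
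its finite image. That image has no element of order $q$, so it too is a
$p$-group.
\end{proof}

\section{Isogenies and the upper bound}
\label{sect.isogeny}

Let $N$ be a finite normal subgroup scheme of $G$ of order prime to $p$. Its
image in $F$ is trivial. Hence $N \subset T$, and $G/N$ is again of the form
\eqref{e.basic}.

\begin{prop} \label{prop.isogeny}
$\ed(G;p) = \ed(G/N;p)$.
\end{prop}

\begin{proof}
We first claim that $\ed(G;p) \le n$ if and only if every $G$-torsor over a
$p$-special field $K \supset k$ descends to a $p$-special subfield
$K_0 \supset k$ with $\trdeg_k K_0 \le n$.

Suppose $\ed(G;p) \le n$. As $K$ has no proper finite extension of degree
prime to $p$, the torsor descends to some $K_0$ with $\trdeg_k K_0 \le n$. We
may take $K_0$ algebraically closed in $K$. Irreducible polynomials over $K_0$
then stay irreducible over $K$, so they have $p$-power degree, and $K_0$ is
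$p$-special. Conversely, let $X$ be a torsor over any field $K \supset k$. The
fixed field of a Sylow pro-$p$ subgroup of $\op{Aut}(\bar K/K)$ is $p$-special,
and it is a directed union of finite extensions $K'/K$ of degree prime to $p$.
Over this field $X$ descends to a subfield of transcendence degree $\le n$. The
descended torsor and its identification with $X$ involve finitely many
coefficients, so the same holds over some $K'$. This proves the claim.

The claim also applies to $G/N$. So it suffices to show that the map
$H^1(K,G) \to H^1(K,G/N)$ is bijective for $p$-special $K$. The group
$N(\bar K)$ is abelian of order prime to $p$, and $\Gal(\bar K/K)$ is pro-$p$.
Hence $H^1$ and $H^2$ vanish for every twist of the Galois module $N(\bar K)$.
The non-empty fibers of our map are quotients of such groups $H^1$, and the
obstruction to lifting a class lies in such a group $H^2$; see
\cite[I.5.5 and I.5.6]{Se1}.
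\end{proof}

The upper bound of Theorem~\ref{thm.main} follows by the usual twisting
argument. Let $V$ be a $p$-generically free representation. By
Proposition~\ref{prop.isogeny} we may assume that its kernel is trivial. Then
some dense invariant open $U \subset V$ is the total space of a $G$-torsor
$U \to Y$; see \cite[Theorem 4.7]{BF}. Let $X$ be a $G$-torsor over a field
$K \supset k$. By Hilbert's Theorem~90 the twist of $V$ by $X$ is a vector
space over the infinite field $K$, so the twist of $U$ has a $K$-point. This
means that $X$ is the fiber of $U \to Y$ over a $K$-point of $Y$. Thus $X$
descends to a residue field of $Y$, and
$\ed(G;p) \le \dim Y = \dim V - \dim G$.

\section{The lower bound: an overview}
\label{sect.overview}

The group $\cG$ acts on its normal subgroup $G(\kb)$ by conjugation. Put
\[ C = \{ z \in G(\kb)^{\cG} \mid z^p = 1 \} \, . \]
This is a central subgroup of $G$ consisting of $k$-points. It is finite,
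because $F$ and the $p$-torsion of $T$ are finite. Its characters take values
in $k$, and they form an $\FF_p$-vector space $C^*$, written additively. We say
that a representation of $G$ has \emph{weight} $\chi \in C^*$ if each
$z \in C$ acts on it by the scalar $\chi(z)$. The eigenspaces of $C$ decompose
any representation into subrepresentations of distinct weights.

\begin{prop} \label{prop.minimal}
Let $V$ be a $p$-faithful representation of minimal dimension. Then
$V = V_1 \oplus \dots \oplus V_r$, where $V_i$ has weight $\chi_i$, the
characters $\chi_1, \dots, \chi_r$ form a basis of $C^*$, and each
$d_i = \dim V_i$ is a power of $p$. Moreover, for every representation $U$,
\begin{equation} \label{e.div}
\text{if $U$ has weight $\textstyle\sum_j c_j \chi_j$ and $p \nmid c_i$,
then $d_i \mid \dim U$.}
\end{equation}
\end{prop}

Fix such a representation $V$, and keep the notation $\chi_i$, $d_i$, $r$. For
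a representation $A$, write $\PP(A) = \op{Proj} \Sym A$, so that $A$ is the
space of linear forms on $\PP(A)$.

\begin{defn} \label{def.admissible}
An \emph{admissible correspondence} consists of non-zero representations $A_i$
and $B_i$ of weight $\chi_i$, for $i = 1, \dots, r$, and a $G$-invariant
geometrically integral closed subvariety
\[ Z \subset P \times P', \qquad P = \prod_{i=1}^r \PP(A_i), \quad
P' = \prod_{i=1}^r \PP(B_i), \]
such that $Z \to P$ is dominant and generically finite of degree prime to $p$.
We denote the image of $Z$ in $P'$ by $Z'$.
\end{defn}

\begin{prop} \label{prop.large}
Every admissible correspondence satisfies
\[ \dim Z' \ge \dim V - r \, . \]
\end{prop}

\begin{prop} \label{prop.small}
If $V$ is faithful, then some admissible correspondence satisfies
\[ \dim Z' \le \ed(G;p) + \dim G - r \, . \]
\end{prop}

These propositions imply the lower bound of Theorem~\ref{thm.main}. Indeed,
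let $V$ be a $p$-faithful representation of minimal dimension, with kernel
$N$. Every $p$-faithful representation of $G/N$ is $p$-faithful for $G$, so $V$
is also of minimal dimension for $G/N$. By Proposition~\ref{prop.isogeny} we
may replace $G$ by $G/N$ and assume that $V$ is faithful.
Propositions~\ref{prop.large} and~\ref{prop.small} then give
$\dim V \le \ed(G;p) + \dim G$.

\section{Representations of minimal dimension}
\label{sect.reps}

In this section we deduce Proposition~\ref{prop.minimal} from two lemmas.

\begin{lem} \label{lem.faithful}
A representation of $G$ is $p$-faithful if and only if $C$ acts faithfully on
it.
\end{lem}

\begin{proof}
Let $N$ be the kernel. If $N$ is finite of order prime to $p$, it meets the
$p$-group $C$ trivially. Conversely, suppose $N(\kb) \cap C = \{1\}$.

Every finite $\cG$-stable subgroup $S \subset N(\kb)$ has order prime to $p$.
Otherwise $p$ would divide $|S^{\cG}|$ by Lemma~\ref{lem.orbits}, and an
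element of order $p$ of the group $S^{\cG}$ would lie in $C$.

Apply this first to the $p$-torsion of $(N \cap T)(\kb)$. It shows that
$(N \cap T)_{\kb}$ contains no non-trivial torus, so $N$ is finite. Now apply
it to $S = N(\kb)$. The order of $N$ is $|N(\kb)|$ times a power of the
characteristic exponent of $k$, so it is prime to $p$.
\end{proof}

\begin{lem} \label{lem.irreducible}
Every irreducible representation $W$ of $G$ has $p$-power dimension.
\end{lem}

\begin{proof}
First let $k = \kb$. We use Clifford's classical argument and induction on
$|F|$. If $F$ is trivial, then $\dim W = 1$. Otherwise choose a normal
subgroup $G_1 \supset T$ of index $p$, an element $g \in G(k)$ outside $G_1$,
and an irreducible $G_1$-subrepresentation $U \subset W$. Then
$W = U + gU + \dots + g^{p-1}U$, and $\dim U$ is a power of $p$ by induction.
If $gU \not\simeq U$, the summands are pairwise non-isomorphic, so
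$\dim W = p \dim U$. If there is a $G_1$-isomorphism $\phi \colon U \to gU$,
take an eigenvector $f$ of the automorphism $f \mapsto g f g^{-1} \phi$ of
$\Hom_{G_1}(U,W)$. Then $g f(U) = f(U)$, so $W = f(U)$ and $\dim W = \dim U$.

In general, choose a finite extension $l/k$ such that $W \otimes_k l$ contains
an absolutely irreducible $G_l$-subrepresentation $U$. Viewed over $k$, the
representation $W \otimes_k l$ is a direct sum of copies of $W$, and hence so
is $U$. Thus $\dim W$ divides $[l:k] \dim_l U$, which is a power of $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.minimal}]
Let $V_1, \dots, V_r$ be the non-zero eigenspaces of $C$ in $V$, with weights
$\chi_1, \dots, \chi_r$. By Lemma~\ref{lem.faithful}, a representation is
$p$-faithful exactly when the weights occurring in it span $C^*$. So the
$\chi_i$ span $C^*$. They are independent, since otherwise some $V_i$ could be
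omitted.

Let $U \ne 0$ have weight $\sum_j c_j \chi_j$ with $p \nmid c_i$. Replacing
$V_i$ by $U$ gives another $p$-faithful representation, so $\dim U \ge d_i$.
In particular $V_i$ is irreducible, and $d_i$ is a power of $p$ by
Lemma~\ref{lem.irreducible}. If $U$ is irreducible, then $\dim U$ is also a
power of $p$, so $d_i \mid \dim U$. For general $U$, apply this to the
composition factors.
\end{proof}

\section{A congruence for Hilbert polynomials}
\label{sect.hilbert}

In this section we prove Proposition~\ref{prop.large}. A \emph{numerical
polynomial} is a polynomial over $\QQ$ taking integer values at all integer
points. For a function $h$ on $\ZZ$, put $(\sigma h)(t) = h(t+1)$ and
$\Delta = \sigma - 1$.

\begin{lem} \label{lem.one}
Let $d$ be a power of $p$, let $m \ge 1$, and let $h(t)$ be a numerical
polynomial of degree $< m$ such that $d \mid h(t)$ whenever $p \nmid t$. If the
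integer $\Delta^{m-1} h$ is prime to $p$, then $d \mid m$.
\end{lem}

\begin{proof}
View $h$ as a function $\ZZ \to \ZZ/d\ZZ$. Then $\Delta^m h = 0$, and
$\Delta^{m-1} h$ is a constant unit. The functions
$h, \Delta h, \dots, \Delta^{m-1} h$ are linearly independent over $\ZZ/d\ZZ$:
if $c$ were the first non-zero coefficient in a relation, say that of
$\Delta^j h$, then applying $\Delta^{m-1-j}$ would give $c = 0$. Since
$\sigma = 1 + \Delta$, the functions $h, \sigma h, \dots, \sigma^{m-1} h$ are
linearly independent as well. Now consider the relation
\[ 0 = \Delta^m h = \sigma^m h - m \, \sigma^{m-1} h
+ \tbinom{m}{2} \sigma^{m-2} h - \dots + (-1)^m h \, . \]
By hypothesis, $\sigma^j h$ vanishes outside the residue class $-j + p\ZZ$.
Multiplying the relation by the indicator function of $1 - m + p\ZZ$ therefore
keeps the terms with $j \equiv m-1 \pmod p$ and deletes the others, including
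$\sigma^m h$. What remains is a relation among $h, \dots, \sigma^{m-1} h$ in
which $\sigma^{m-1} h$ has coefficient $-m$. Hence $m = 0$ in $\ZZ/d\ZZ$.
\end{proof}

Let $\epsilon_1, \dots, \epsilon_r$ be the standard basis of $\ZZ^r$. Define
commuting operators on functions $H(a,b)$ of $a, b \in \ZZ^r$ by
\begin{align*}
(x_i H)(a,b) &= H(a + \epsilon_i, b) - H(a,b), \\
(y_i H)(a,b) &= H(a, b + \epsilon_i) - H(a,b), \\
(u_i H)(a,b) &= H(a - \epsilon_i, b + \epsilon_i) - H(a,b).
\end{align*}
Each of them lowers the total degree of a polynomial, and
$y_i = x_i + u_i + x_i u_i$.

\begin{lem} \label{lem.many}
For $i = 1, \dots, r$, let $d_i$ be a power of $p$ and $n_i$ a positive
multiple of $d_i$. Let $H(a,b)$ be a numerical polynomial of total degree at
most $D = \sum_i (n_i - 1)$. Suppose that, for each $i$,
\begin{equation} \label{e.H}
d_i \mid H(a,b) \quad \text{whenever } p \nmid a_i + b_i \, .
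\end{equation}
Then
\begin{equation} \label{e.congruence}
\Bigl( \prod_i x_i^{n_i - d_i} y_i^{d_i - 1} \Bigr) H \equiv
\Bigl( \prod_i x_i^{n_i - 1} \Bigr) H \pmod p \, .
\end{equation}
\end{lem}

\begin{proof}
A product of $D$ of our operators sends $H$ to an integer constant, and a
longer product kills $H$. So on the left of \eqref{e.congruence} we may replace
$y_i$ by $x_i + u_i$. Expanding, we obtain the right-hand side plus an integer
combination of the constants
\[ c_j = \Bigl( \prod_i x_i^{n_i - 1 - j_i} u_i^{j_i} \Bigr) H, \qquad
0 \le j_i < d_i, \quad j = (j_1, \dots, j_r) \ne 0 \, . \]
Fix such a $j$, choose $i$ with $j_i > 0$, and put $m = n_i - j_i$. Then
$m \ge 1$ and $d_i \nmid m$. Write $c_j = x_i^{m-1} H'$, where $H'$ is the
result of applying the other $D - (m-1)$ operators to $H$. Then
$\deg H' < m$. Each of those operators is some $u_l$, or some $x_l$ with
$l \ne i$, so it involves only shifts that preserve $a_i + b_i$. Hence $H'$
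still satisfies \eqref{e.H} for this $i$. Now apply Lemma~\ref{lem.one} to
$d = d_i$ and $h(t) = H'(t \epsilon_i, 0)$. Since $\Delta^{m-1} h = c_j$ and
$d_i \nmid m$, we conclude that $p \mid c_j$.
\end{proof}

We recall the basic facts on multigraded Hilbert polynomials; see
\cite[Chapter I, \S\S 1--2]{Kl}. Let $Z$ be a closed subvariety of dimension
$D$ in a product of projective spaces. The Euler characteristic of
$\cO_Z(\alpha)$ is a numerical polynomial of total degree at most $D$ in the
multidegree $\alpha$. Taking $D$ forward differences of it, in any chosen
variables, gives the intersection number of $Z$ with $D$ hyperplanes pulled
back from the corresponding factors. By Serre vanishing, when all entries of
$\alpha$ are large, its value is the dimension of the part of multidegree
$\alpha$ of the multihomogeneous coordinate ring of $Z$.

\begin{proof}[Proof of Proposition~\ref{prop.large}]
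Put $n_i = \dim A_i$. Then $d_i \mid n_i$ by \eqref{e.div}, and
$\dim Z = \dim P = \sum_i (n_i - 1)$. Let $H(a,b)$ be the Hilbert polynomial of
$Z \subset P \times P'$. Since $Z$ is $G$-invariant, the part of multidegree
$(a,b)$ of its coordinate ring is a quotient representation of
\[ \bigotimes_i \bigl( \Sym^{a_i} A_i \otimes \Sym^{b_i} B_i \bigr) \, , \]
so it has weight $\sum_i (a_i + b_i) \chi_i$. By \eqref{e.div}, condition
\eqref{e.H} holds when all entries of $a$ and $b$ are large. It then holds for
all $(a,b)$, because $H$ modulo $d_i$ and $a_i + b_i$ modulo $p$ are periodic
in every variable. Thus Lemma~\ref{lem.many} applies.

The right-hand side of \eqref{e.congruence} is the intersection number of $Z$
with a fiber of $P \times P' \to P$. This is the degree of $Z \to P$, which is
prime to $p$. So the left-hand side is non-zero. It is the intersection number
of $Z$ with hyperplanes of which $\sum_i (d_i - 1) = \dim V - r$ come from the
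factors of $P'$. If $\dim Z' < \dim V - r$, a general choice of these
hyperplanes would have no common point on $Z'$, and the intersection number
would be zero.
\end{proof}

\section{Proof of Proposition~\ref{prop.small}}
\label{sect.valuation}

We take a field of definition of a generic torsor and pass to leading terms
with respect to a valuation. This costs at least $r$ dimensions.

\smallskip
\noindent
\textbf{Step 1: the generic torsor.}
As $V$ is faithful, $G$ is a closed subgroup of $\Pi = \prod_i \GL(V_i)$. Let
$A_i$ be the space of linear forms on $\op{End}(V_i)$, with $G$ acting by
right translation: $(gf)(x) = f(xg)$. It has weight $\chi_i$. The field
$M = \kb(\Pi)$ is the fraction field of the $\ZZ^r$-graded polynomial ring
$\Sym(A_1 \oplus \dots \oplus A_r) \otimes_k \kb$. The group $\cG$ acts on $M$
with fixed field $K = k(\Pi/G)$.

Let $X$ be the generic fiber of $\Pi \to \Pi/G$. It is a $G$-torsor over $K$,
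and $M$ is the fraction field of $\cO(X) \otimes_k \kb$. By the definition of
$\ed(G;p)$, there are a finite extension $K'/K$ of degree prime to $p$, a
subfield $k \subset K_0 \subset K'$ with $\trdeg_k K_0 \le \ed(G;p)$, and a
$G$-torsor $X_0$ over $K_0$ such that $(X_0)_{K'} \simeq X_{K'}$. Put
$R = \cO(X_0)$ and $L = M \otimes_K K'$, with $\cG$ acting on $L$ through $M$.
We have $\cG$-equivariant inclusions
\[ R \otimes_k \kb \subset \cO(X_{K'}) \otimes_k \kb \subset L \, . \]

We claim that $L$ is a field. The middle ring is reduced, because $X_{K'}$ is
smooth over $K'$ and $k$ is perfect. Its localization $L$ is therefore a
product of finite field extensions of $M$. Since $L^{\cG} = K'$ has no
non-trivial idempotents, $\cG$ permutes the factors transitively. So their
number divides $\dim_M L = [K':K]$. By Lemma~\ref{lem.orbits} this number is a
power of $p$, so it is $1$, as claimed.

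In particular $R \otimes_k \kb$ is a domain, and
\begin{equation} \label{e.trdeg}
\trdeg_{\kb} (R \otimes_k \kb) = \trdeg_k K_0 + \dim G
\le \ed(G;p) + \dim G \, .
\end{equation}
Since $R$ is a domain, the characters of $C$ occurring in $R$ are closed under
addition, and so form a subgroup of $C^*$. Since $C$ acts faithfully on the
torsor $X_0$, this subgroup is all of $C^*$. Like any affine coordinate ring
with a $G$-action, $R$ is a union of finite-dimensional representations. We may
therefore choose non-zero representations $B_i \subset R$ of weight $\chi_i$.
Define $P$ and $P'$ as in Definition~\ref{def.admissible}.

\smallskip
\noindent
\textbf{Step 2: an invariant valuation.}
Order $\QQ^r$ lexicographically. Let $v \colon M^\times \to \ZZ^r$ be the
valuation which assigns to a polynomial the least multidegree of its terms. It
is $\cG$-invariant. Its residue field is $\kappa = \kb(P)$, on which $C$ acts
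trivially. Choose $0 \ne t_i \in A_i$. Then $M = \kappa(t_1, \dots, t_r)$, and
$v$ is the composite of the $t_1$-adic valuation, the $t_2$-adic valuation of
its residue field, and so on.

For any field $E$ and any finite extension $E'$ of $E(t)$, the ramification
indices and residue degrees of the extensions of the $t$-adic valuation satisfy
$\sum ef = [E' : E(t)]$; see \cite[I, \S 4, Proposition 10]{Se2}. Separability
is not needed here, because the integral closure of $E[t]$ in $E'$ is a finite
module. Applying this formula at each of the $r$ stages, we obtain
\[ \sum_w e_w f_w = [L:M] \not\equiv 0 \pmod p \, , \]
where $w \colon L^\times \to \QQ^r$ runs over the extensions of $v$. The group
$\cG$ permutes these extensions and preserves $e_w f_w$. By
Lemma~\ref{lem.orbits}, some $w$ with $p \nmid e_w f_w$ is fixed by $\cG$. Let
$\lambda$ be its residue field. Then $[\lambda : \kappa] = f_w$ is prime to
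$p$. The image of the $p$-group $C$ in $\op{Aut}(\lambda/\kappa)$ has order
dividing $[\lambda:\kappa]$, so $C$ acts trivially on $\lambda$.

\smallskip
\noindent
\textbf{Step 3: the correspondence.}
Elements of $L^\times$ with distinct values are linearly independent over
$\kb$. So we can choose a non-zero $s_i \in B_i \otimes_k \kb$ of least value.
All non-zero elements of $A_i \otimes_k \kb$ have the same value as $t_i$. The
residues of the elements of $t_i^{-1} A_i$ and $s_i^{-1} B_i$ are thus the
coordinates of a $\lambda$-point of $(P \times P')_{\kb}$. Let $Z$ be the
closure of its image, with the reduced structure.

A form of multidegree $(a,b)$ vanishes on $Z$ exactly when its image in $L$ has
value greater than $\sum_i \bigl( a_i w(t_i) + b_i w(s_i) \bigr)$, where
$w(0) = \infty$. Since $w$ is $\cG$-invariant, the ideal of $Z$ is
$\cG$-stable. Hence $Z$ is defined over $k$ and $G$-invariant. It is
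geometrically integral by construction, and
$\kappa \subset \kb(Z) \subset \lambda$. So $Z$ is admissible.

\smallskip
\noindent
\textbf{Step 4: counting dimensions.}
The values $w(s_1), \dots, w(s_r)$ are linearly independent over $\QQ$.
Otherwise $\sum_i m_i w(s_i) = 0$ for some integers $m_i$, not all divisible by
$p$. The residue of $\prod_i s_i^{m_i}$ would then be a non-zero element of
$\lambda$ on which $C$ acts by the character $\sum_i m_i \chi_i \ne 0$,
contrary to Step~2.

Put $n = \dim Z'$. The field $\kb(Z')$ is generated over $\kb$ by the residues
of the elements of the spaces $s_i^{-1} B_i$. Among these elements choose
$z_1, \dots, z_n$ whose residues are algebraically independent over $\kb$.
Every non-zero polynomial in $z_1, \dots, z_n$ over $\kb$ then has value $0$.
Given a non-zero polynomial in $z_1, \dots, z_n, s_1, \dots, s_r$, collect its
terms according to the monomials in $s_1, \dots, s_r$. The resulting summands
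have pairwise distinct values, so their sum is non-zero in $L$. Thus
$z_1, \dots, z_n, s_1, \dots, s_r$ are algebraically independent over $\kb$.
They lie in the fraction field of $R \otimes_k \kb$, so \eqref{e.trdeg} gives
\[ \dim Z' + r \le \ed(G;p) + \dim G \, . \]
Proposition~\ref{prop.small} follows, and with it Theorem~\ref{thm.main}.
\qed

\end{document}
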